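\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\Box$\vskip 0.1in}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Prefetching from parallel disks: an approximation scheme,\\ and hardness for two disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In integrated prefetching and caching, a known sequence of page requests is served from a cache that is filled by $D$ disks working in parallel. For one disk, an optimal schedule can be computed in polynomial time \cite{AGL,DH}. For several disks, earlier algorithms come close to the optimum only with additional cache, or for restricted values of the parameters. We give a polynomial time approximation scheme for the elapsed time. It applies to any number of disks, any cache size and any fetch duration, and it uses no additional cache. We also prove that it is strongly NP-complete to decide whether two disks can serve a sequence without stalling. So unless P${}={}$NP, for every fixed $D\ge2$ the scheme cannot be made fully polynomial, and the stall time cannot be approximated within any factor.
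\end{abstract}

\section{Introduction}

This paper is about the \textsc{Parallel Prefetching} problem of Kimbrel and Karlin \cite{KK}. A processor serves $n$ page requests in a given order, using a cache of size $k$. A request takes one time unit, and the processor stalls as long as the requested page is missing. Every page is stored on one of $D$ disks. A disk needs $F$ time units to fetch a page, and different disks can work at the same time. We want to minimize the \emph{elapsed time}, which is $n$ plus the total \emph{stall time}.

For a single disk, D\"urr and Hurand \cite{DH} split the problem in two. A totally unimodular linear program finds a \emph{skeleton}, which only says when the fetches happen, and a greedy rule then chooses the pages. Such a split exists for several disks as well. The difficulty lies in finding the skeleton: the disks compete for the cache, and a decision can affect requests arbitrarily far away.

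Our approach has two ingredients. First we show that a schedule can be cut into pieces which are planned separately, each under the assumption that all disks have worked at full speed until the piece begins. The assumption is false, but it can be repaired at a cost of $O(F)$ time per piece, whatever $D$ and $k$ are. A piece of duration $O(F)$ can be optimized in polynomial time. However, a piece that is ahead at its end may be behind in its middle, and this can delay later pieces. So the second ingredient is a way to merge several pieces, each best at a different moment, into one that is nearly best at all moments. We always follow the piece that is ahead, after giving the pieces small delays which make changes of leader rare.

The outcome is a $(1+\varepsilon)$-approximation of the elapsed time, which runs in polynomial time for every fixed $\varepsilon>0$, even when $D$ is part of the input. Without additional cache, the best earlier guarantees we know are $1+DF/k$ \cite{KK} and a factor $2$ that follows from \cite{HSV,KV}. We complement the scheme by showing that the problem is strongly NP-hard for two disks. To our knowledge its complexity was open for every fixed $D\ge2$.

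\section{Minimizing elapsed time on parallel disks}

A page occupies a frame of the cache from the moment its fetch starts. Starting early therefore hides the duration of the fetch, but takes room from the other pages and the other disks. Here is the precise model.

\paragraph{The \textsc{Parallel Prefetching} problem}
We are given requests $\sigma_1,\dots,\sigma_n$, the disk of every page, an integer $F\ge1$, and the set $C_0$ of the $k$ pages that are in the cache at time $0$. (Empty frames are modeled by pages that are never requested.) A fetch starting at time $s\ge0$ blocks its disk during $[s,s+F)$. The page occupies a frame from time $s$ and is usable from time $s+F$, in both cases until it is evicted. Evictions take no time, and at most $k$ frames may be occupied at any moment. The requests are served in order, in disjoint intervals of length $1$ during which their pages are usable. The elapsed time is the end of the last of these intervals, and $\OPT$ denotes its minimum.

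\medskip
Rounding all times down preserves the validity of a schedule, so we take them to be integers. We assume that some requested page is not in $C_0$. Then $F\le\OPT\le n(F+1)$.

\subsection{Previous work}

The single disk model is due to Cao, Felten, Karlin and Li \cite{CFKL}. Albers, Garg and Leonardi \cite{AGL} solved it by linear programming, and D\"urr and Hurand \cite{DH} reduced it to a minimum cost flow problem.

For parallel disks, Kimbrel and Karlin \cite{KK} introduced the idea of building the schedule on the reversed sequence. Their algorithm has ratio $1+DF/k$ for the elapsed time, up to an additive term. Kallahalla and Varman \cite{KV} and Hutchinson, Sanders and Vitter \cite{HSV} minimize the number of synchronous rounds of fetches. This number is at most $\OPT/F$, since the fetches of any schedule can be grouped at the multiples of $F$. Stalling through every round thus gives elapsed time at most $\OPT+n\le2\,\OPT$.

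The guarantees known for the stall time use additional frames. They are a factor $D$ \cite{AGL}, a factor $2$ for constant $D$ \cite{AWi}, and a stall time no larger than the optimum with $2(D-1)$ additional frames \cite{AB}. Amb\"uhl and Weber \cite{AWe} proved that minimizing the stall time is APX-hard when $D$ is part of the input, which makes the elapsed time NP-hard to minimize in that case.

\subsection{Reducing schedules to skeletons}

Fix $0<\varepsilon\le1$ and let
\[
 r=\lceil125/\varepsilon\rceil,\qquad g=\lceil F/r\rceil,\qquad q=\lceil F/g\rceil\le r .
\]
We divide time into \emph{steps} of $g$ units, so that a fetch fits in $q$ steps. As in \cite{KK,HSV}, we number steps and requests backwards. Let $Y_i=\{\sigma_{n+1-i}\}$ for $1\le i\le n$, and add an artificial request $Y_{n+1}=C_0$. For $0\le i\le j\le n+1$, let $N_d(i,j)$ be the number of pages of disk $d$ in $Y_{i+1}\cup\dots\cup Y_j$. A set contributes fewer new pages to a larger union, so
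\begin{equation}\label{eq:monge}
 N_d(i,j')-N_d(i,j)\le N_d(i',j')-N_d(i',j)\qquad\text{for } i\le i'\le j\le j'.
\end{equation}

A \emph{timeline} is a nondecreasing sequence of integers $(x_t)_{t\in\mathbb Z}$ with $x_t=0$ for $t\le0$, $x_t\le n+1$ and $x_t-x_{t-1}\le g$. Step $t$ serves the requests $Y_i$ with $x_{t-1}<i\le x_t$, and it is \emph{active} if $x_t>x_{t-1}$. The \emph{length} $|x|$ is the first $t$ with $x_t=n+1$, or infinity if there is none. The pointwise maximum of timelines is again a timeline.

A \emph{slot} consists of $q$ consecutive positive steps, and a \emph{slot set} $S$ is a set of disjoint slots. We write $S(s,t)$ for the number of its slots that lie strictly between steps $s$ and $t$. A \emph{skeleton} is a timeline $x$ together with a slot set $S_d$ for every disk $d$. It is \emph{valid} if at every active step $t$
\begin{equation}\label{eq:load}
 \sum_{d=1}^D\ \max_{s\le t}\bigl(N_d(x_{s-1},x_t)-S_d(s,t)\bigr)\le k .
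\end{equation}
We call the $d$-th summand the \emph{load} of disk $d$ at step $t$. Loads are nonnegative and do not increase at an inactive step, so a valid skeleton satisfies (\ref{eq:load}) at all steps. For $D=1$, these inequalities correspond to the constraints of \cite{DH} that ask for enough fetches in every interval.

\begin{lemma}\label{lem:round}
There is a valid skeleton of length $M=O(nr)$ with $gM-1\le(1+5/r)\OPT$.
\end{lemma}
\begin{proof}
Take an optimal schedule without useless fetches and reverse it, mapping time $\tau$ to $\OPT-\tau$. Now a page releases its frame only at the end of a reversed fetch. The request $Y_{n+1}$ starts at time $\OPT$, and from then on the cache contains $C_0$.

Let $w=1$ if $F\le r$, in which case $g=1$ and $q=F$. Otherwise let $w=F/(q+1)$. Step $t$ stands for the window $[(t-1)w,tw)$ and serves the requests starting in it. There are at most $g$ of them, since $w\le g$. Every fetch contains $q$ consecutive windows, which we take as a slot of its disk.

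Fix $t$, and an instant $\theta$ in window $t$ that comes after all events of this window. Suppose that a page is requested in one of the steps $s,\dots,t$ and has no frame at $\theta$. Then one of its fetches starts after $(s-1)w$ and ends before $tw$, so its slot lies strictly between $s$ and $t$. Hence the load of a disk is at most the number of frames its pages occupy at $\theta$. This proves (\ref{eq:load}).

The length is $M=\lfloor\OPT/w\rfloor+1=O(nr)$. If $F\le r$ then $g/w=1$. Otherwise $g<2F/r$ and $g/w\le(F+2g)/F\le1+4/r$. Since $g-1<F/r\le\OPT/r$, the bound follows.
\end{proof}

For the converse we apply Belady's rule \cite{Bel} to every disk on the reversed sequence, as in \cite{KK,HSV}.

\begin{lemma}\label{lem:greedy}
A valid skeleton of length $M$ can be turned into a schedule of elapsed time at most $gM-1$, in time polynomial in $M$ and the input size.
\end{lemma}
\begin{proof}
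A \emph{gap} of a page is a pair $(a,b)$, where $a$ is a step requesting the page and $b$ is the next such step, or $b=\infty$ if there is none. For every disk, process in order the slots that end before step $M$. The slot starting at step $u$ looks at the unassigned gaps of pages of this disk with $a<u$ and $b>u+q$. If there are any, it is assigned one with largest $b$. A page is \emph{held} in all steps from its first request on, except in the steps $u+q,\dots,b-1$ of its assigned gaps.

We claim that the number of pages of disk $d$ held in step $t\le M$ is at most the load. Among the slots ending before $t$, consider the last one that did not get a gap with $b>t$. Let $s$ be its first step, or $s=0$ if there is no such slot. By the greedy rule, all gaps with $a<s$ and $b>t$ were assigned to earlier slots. So every page held in step $t$ is among the $N_d(x_{s-1},x_t)$ pages requested in steps $s,\dots,t$. Each of the $S_d(s,t)$ slots between $s$ and $t$ got a gap with $s\le a<t<b$. These gaps belong to distinct pages of the same set, and none of these pages is held in step $t$. The claim follows.

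Thus at most $k$ pages are held in every step, and in step $M$ they are exactly $C_0$. Execute the steps in the order $M,M-1,\dots,1$, each in $g$ time units, giving frames to the held pages. A page enters the cache only when a slot assigned to it begins. It is fetched within this slot, which lasts $qg\ge F$ units and contains no request to it. Step $M$ has no fetch and at most $g-1$ real requests, so it can be shortened by one unit.
\end{proof}

From now on $x^*$ is the timeline of a shortest valid skeleton, and $M^*=|x^*|$.

\subsection{Relaxing the past}

We want to plan an interval of steps $(a,b]$, where $a\ge0$, without knowing the earlier slots. So we credit every disk with one slot per $q$ steps of the past, plus a constant $c\in\{1,2\}$. For a slot set $S$ inside $(a,b]$, let
\[
 V(s,t)=\begin{cases}S(s,t)&\text{if }s>a,\\ S(s,t)+(a-s)/q+c&\text{if }s\le a.\end{cases}
\]
A timeline is \emph{$c$-feasible on $(a,b]$} if there are slot sets $S_1,\dots,S_D$ inside $(a,b]$ such that (\ref{eq:load}), with $V_d$ in place of $S_d$, holds at all active steps of $(a,b]$. We then speak of \emph{relaxed} loads. Feasibility does not depend on the values of the timeline after step $b$. Our algorithms always store the slot sets along with the timeline.

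\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] The timeline of a valid skeleton is $1$-feasible on every interval. Conversely, a timeline of length at most $b$ that is $1$-feasible on $(0,b]$ forms a valid skeleton with its slot sets.
\item[(ii)] A timeline that is $1$-feasible on an interval is $2$-feasible on every subinterval.
\item[(iii)] If $x$ is $c$-feasible on $(a,b]$ and $h\ge0$, then $(x_{t-h})_t$ is $c$-feasible on $(a+h,b+h]$.
\item[(iv)] Let $x$ be $c$-feasible on $(a,b]$. Let $z\ge x$ be a timeline with $z_t=x_t$ at every $t\in(a,b]$ that is active for $z$. Then $z$ is $c$-feasible on $(a,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part of (i) and for (ii), keep the slots inside the new interval. Among $\ell$ consecutive steps at most $\ell/q+1$ start a slot, so the added credit covers the slots lost on the left. Slots lost on the right were not counted at any step of the new interval. For the converse in (i), the terms of (\ref{eq:load}) with $s\ge1$ get no credit, and those with $s\le0$ are at most the term with $s=1$. For (iii), shift the slots by $h$. In (iv), a step of $(a,b]$ that is active for $z$ is also active for $x$, and there $N_d(z_{s-1},z_t)\le N_d(x_{s-1},x_t)$ for all $s\le t$. So the same slots work.
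\end{proof}

A disk may have been idle for most of the past, so the credit can exceed the true number of slots by an unbounded amount. The next lemma shows that a suitable choice of slots limits the effect to a constant number of pages per disk. Fix a timeline $z$ and a disk, and drop the index $d$. For $j\ge z_t$ let
\[
 \Phi_t(j)=\max_{s\le t}\Bigl(N(z_{s-1},j)-\frac{t-s}{q}\Bigr).
\]
Think of $\Phi_t(z_t)$ as the load of an ideal disk that never loses any time. The values for larger $j$ describe how well this disk is prepared for the coming requests.

\begin{lemma}\label{lem:normal}
If $z$ is $2$-feasible on $(a,b]$, then its slot sets can be modified in polynomial time so that they still show $2$-feasibility, and every disk satisfies
\begin{equation}\label{eq:normal}
 N(z_{s-1},j)-V(s,b+1)\le\Phi_b(j)+7\qquad\text{for all }s\le b,\ j\ge z_b .
\end{equation}
\end{lemma}
\begin{proof}
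We treat every disk separately. Let $S$ be its slot set and $\lambda(t)$ its relaxed load. Let $u$ be the last step of $(a,b]$ with $\lambda(u)<\Phi_u(z_u)+2$, or $u=a$ if there is none. Keep the slots that start no later than $u$. Replace the others by as many back-to-back slots as fit in $(a,b]$, beginning at the first step after $u$ that is not in a kept slot. Denote the new counts by $S'$ and $V'$.

If the back-to-back slots were continued forever, every step after $u$ would be in a slot. An interval has at most $2(q-1)$ steps in slots that cross its boundary. Therefore
\begin{equation}\label{eq:dense}
 S'(s,t)\ge(t-s)/q-2\qquad\text{for }u\le s\le t\le b+1 .
\end{equation}

No relaxed load increases. Indeed, nothing changes for $t\le u$, so let $u<t\le b$. For $s\le u$ we have $V'(s,t)\ge V(s,t)$, because the $i$-th new slot starts no later than the $i$-th removed slot. For $s>u$, the new term of the load is at most $\Phi_t(z_t)+2$ by (\ref{eq:dense}), and this is at most $\lambda(t)$ by the choice of $u$.

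Next we show that
\begin{equation}\label{eq:atu}
 N(z_{s-1},j)-V(s,u)\le\Phi_u(j)+5\qquad\text{for all }s\le u,\ j\ge z_u .
\end{equation}
If $u=a$, this follows from $V(s,a)\ge(a-s)/q$. Otherwise let $v\le u$ attain the maximum in $\Phi_u(z_u)$, so that
\begin{equation}\label{eq:v}
 \lambda(u)<N(z_{v-1},z_u)-(u-v)/q+2 .
\end{equation}
For $s\le v$, inequalities (\ref{eq:monge}) and (\ref{eq:v}) give
\begin{align*}
 N(z_{s-1},j)-V(s,u)&\le\lambda(u)+N(z_{v-1},j)-N(z_{v-1},z_u)\\
 &\le N(z_{v-1},j)-(u-v)/q+2\ \le\ \Phi_u(j)+2 .
\end{align*}
Now let $v<s\le u$. Since $\lambda(u)\ge N(z_{v-1},z_u)-V(v,u)$, inequality (\ref{eq:v}) gives $V(v,u)\ge(u-v)/q-2$. Moreover $V(v,u)-V(s,u)\le(s-v)/q+3$: the steps of $(v,s]$ up to $a$ account for a credit of $1/q$ each, plus at most $c=2$, and its $\ell$ other steps start at most $\ell/q+1$ slots. Hence $V(s,u)\ge(u-s)/q-5$, which proves (\ref{eq:atu}).

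It remains to check (\ref{eq:normal}) for $V'$. For $s>u$ it follows from (\ref{eq:dense}). For $s\le u$, (\ref{eq:dense}) gives $V'(s,b+1)\ge V(s,u)+(b-u)/q-2$. We combine this with (\ref{eq:atu}) and with $\Phi_u(j)-(b-u)/q\le\Phi_b(j)$.
\end{proof}

A constant deficit can be made up by all disks at once, during one short pause.

\begin{lemma}\label{lem:glue}
Suppose that an interval $(0,m]$ with $m\ge|z|$ is partitioned into $P$ intervals, and that $z$ is $2$-feasible on each of them. Then a valid skeleton of length at most $|z|+9qP$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
On every interval take the slots of Lemma~\ref{lem:normal}. Before every interval insert a \emph{pause} of $9q$ inactive steps, with nine slots for each disk. Fix a disk. We refer to the old steps by their old numbers, and write $A(s,t)$ for the number of slots, pauses included, strictly between the old steps $s$ and $t$. We show by induction that every interval $(a,b]$ of the partition satisfies
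\begin{equation}\label{eq:ind}
 N(z_{s-1},j)-A(s,a+1)\le\Phi_a(j)-2\qquad\text{for all }s\le a,\ j\ge z_a .
\end{equation}
For $a=0$ this holds because $A(s,1)=9$ and $\Phi_0(j)=N(0,j)$.

Assume (\ref{eq:ind}), and let $S$ and $V$ be the counts of $(a,b]$. For $s\le a<t\le b$ and $j\ge z_a$ we get
\[
 N(z_{s-1},j)-A(s,t)\le\Phi_a(j)-2-S(a,t)=\max_{s'\le a}\bigl(N(z_{s'-1},j)-V(s',t)\bigr),
\]
while $A(s,t)=V(s,t)$ for $a<s\le t\le b$. So every term of the load at $t$ that comes from an old step $s$ is at most the relaxed load. A term that comes from a step of a pause is at most the term of the first step after that pause. Hence (\ref{eq:load}) holds at all active steps of $(a,b]$.

If another interval follows, the same comparison applies to $t=b+1$, where $A$ also counts the nine slots of the next pause. With (\ref{eq:normal}) we obtain $N(z_{s-1},j)-A(s,b+1)\le\Phi_b(j)+7-9$ for $s\le b$ and $j\ge z_b$. This is (\ref{eq:ind}) for the next interval.
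\end{proof}

\subsection{Merging timelines}

We are left with finding a short timeline that is made of few feasible intervals. Let $z$ be a timeline that is constant from step $a$ on. An \emph{$\ell$-extension} of $z$ at $a$ is a timeline $x$ that agrees with $z$ up to step $a$, is $1$-feasible on $(a,a+\ell]$, and is constant from step $a+\ell$ on. For example, $z$ is an extension of itself. An $\ell$-extension is \emph{best} if it maximizes $x_{a+\ell}$.

\begin{lemma}\label{lem:ext}
A best $\ell$-extension can be computed in time $(2(n+2)(qk+1))^{\ell}$, and also in time $2^{D\ell}$, both up to a factor polynomial in $a$, $\ell$, $q$ and the input size.
\end{lemma}
\begin{proof}
For the first bound, try all values of $x_{a+1},\dots,x_{a+\ell}$. Every disk has at most $2^\ell$ slot sets, and each gives a vector of relaxed loads at the active steps. We have to choose one vector per disk so that their sum is at most $k$ in every coordinate. The entries are nonnegative multiples of $1/q$. So we can go through the disks and maintain the set of reachable partial sums, of which at most $(qk+1)^\ell$ are relevant.

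For the second bound, try all choices of the $D$ slot sets. For $t=a+1,\dots,a+\ell$, let $x_t$ be the largest value in $(x_{t-1},\min\{x_{t-1}+g,n+1\}]$ for which the relaxed loads at $t$ sum to at most $k$. If there is none, let $x_t=x_{t-1}$. Any extension $y$ with the same slots satisfies $y\le x$, by induction on $t$. Indeed, if $y_t>x_{t-1}$ then $t$ is active for $y$. Since $x\ge y$ before step $t$, the value $y_t$ is then an admissible choice for $x_t$.
\end{proof}

Let $H=qr^2$ and $L=rH\le r^4$. The delays in the next lemma play the role of the perturbations that Kalai and Vempala \cite{KaVe} use to follow the best expert with few switches.

\begin{lemma}\label{lem:merge}
For $i=1,\dots,r$, let $x^i$ be an $iH$-extension of $z$ at $a$, and let $a'=a+(r+2)H$. In polynomial time we can find delays $h_1,\dots,h_r\in\{0,\dots,H-1\}$ such that the timeline
\[
 z'_t=\max\{z_t,\ x^1_{t-h_1},\dots,x^r_{t-h_r}\}
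\]
agrees with $z$ up to step $a$, is constant from step $a'$ on, and is $2$-feasible on each part of a partition of $(a,a']$ into at most $3r^2$ intervals.
\end{lemma}
\begin{proof}
For $t\le a+h_i$ we have $x^i_{t-h_i}=z_{t-h_i}\le z_t$, and also $a+iH+h_i\le a'$. So the first two properties hold for any delays.

We add the extensions one by one, and label every step of $(a,a']$ by a timeline that attains the current maximum. Initially all labels are $z$. Let $y$ be the current maximum and $x$ the next extension. We say that $x$ \emph{overtakes} at step $t\in(a,a']$ with delay $h$ if
\[
 x_{t-1-h}\le y_{t-1}\quad\text{and}\quad x_{t-h}>y_t .
\]
In that case $x_{t-h-1}\le y_t<x_{t-h}$, so $t-h$ is the first step at which $x$ exceeds $y_t$. Thus for every $t$ there is at most one such $h$. There are $(r+2)H$ steps and $H$ delays, so some delay $h$ causes at most $r+2$ overtakings. We choose it. The steps of $(a,a']$ with $x_{t-h}>y_t$ then form at most $r+2$ intervals, all inside $(a+h,a']$, and we relabel them by the delayed $x$.

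In the end there are at most $1+2r(r+2)\le3r^2$ maximal intervals with a common label. If the label is $z$, then $z'$ has no active step in the interval. Otherwise the label is some $x^i$ delayed by $h_i$. It is $1$-feasible on $(a+h_i,a']$ by Lemma~\ref{lem:basic}(iii), because it has no active step after $a+iH+h_i$. By (ii) it is $2$-feasible on the interval, and by (iv) so is $z'$.
\end{proof}

\begin{theorem}\label{thm:ptas}
For every $0<\varepsilon\le1$ and every instance of \textsc{Parallel Prefetching} of size $I$, a schedule with cache size $k$ and elapsed time at most $(1+\varepsilon)\OPT$ can be computed deterministically in time $(I/\varepsilon)^{O(1/\varepsilon^4)}$. It can also be computed in time $2^{O(D/\varepsilon^4)}I^{O(1)}$.
\end{theorem}
\begin{proof}
First compute a best $\ell$-extension of the zero timeline at $0$, for $\ell=1,\dots,L$. If one of them reaches $n+1$, then by Lemma~\ref{lem:basic}(i) the first such extension gives a shortest valid skeleton, and we conclude with Lemmas~\ref{lem:round} and~\ref{lem:greedy}. Otherwise $M^*>L$.

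In this case we start from $z=0$ and $a=0$, and repeat the following phase until $z_a=n+1$.
\begin{quote}
For $i=1,\dots,r$ compute a best $iH$-extension $x^i$ of $z$ at $a$. Merge these extensions by Lemma~\ref{lem:merge}, and replace $(z,a)$ by $(z',a')$.
\end{quote}
After $J$ phases we have $a=J(r+2)H$, and $(0,a]$ consists of at most $3r^2J$ intervals on which $z$ is $2$-feasible. We claim that
\begin{equation}\label{eq:lag}
 z_t\ge x^*_{t-2JH}\qquad\text{for all }t\le a .
\end{equation}
This is clear for $J=0$. Assume it for $J$, and let $y_t=x^*_{t-2JH}$. By Lemma~\ref{lem:basic}(i) and (iii), $y$ is $1$-feasible on $(a,a+iH]$. The timeline $\max\{z,y\}$ agrees with $z$ up to step $a$. At its later active steps it equals $y$, since $z$ is constant there. So by Lemma~\ref{lem:basic}(iv), making it constant from step $a+iH$ on gives an $iH$-extension. As $x^i$ is best, we have $x^i_{a+iH}\ge y_{a+iH}$.

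Now let $t\le a'$. If $t-2H\le a$, then $z'_t\ge z_{t-2H}\ge y_{t-2H}$. Otherwise $a+(i-1)H<t-2H\le a+iH$ for some $i\in\{1,\dots,r\}$. Then $t-h_i>a+iH$, and
\[
 z'_t\ge x^i_{a+iH}\ge y_{a+iH}\ge y_{t-2H}.
\]
This proves (\ref{eq:lag}) for $J+1$.

In particular $z_a\ge x^*_{JL}$, so the algorithm stops after $J\le\lceil M^*/L\rceil\le2M^*/L$ phases. At that point $|z|\le a$, and hence $|z|\le M^*+2JH$ by (\ref{eq:lag}). Lemma~\ref{lem:glue} gives a valid skeleton of length at most
\[
 M^*+2JH+27qr^2J=M^*+29JH\le(1+58/r)M^* .
\]
By Lemmas~\ref{lem:round} and~\ref{lem:greedy}, the resulting schedule has elapsed time at most
\[
 (1+58/r)\bigl((1+5/r)\OPT+1\bigr)-1\le(1+125/r)\OPT\le(1+\varepsilon)\OPT .
\]

Since $M^*=O(nr)$, the numbers of steps and of calls to Lemma~\ref{lem:ext} are polynomial in $n$ and $r$, even if $F$ is given in binary. Every call has $\ell\le r^4$, which gives both running times.
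\end{proof}

In terms of stall time, Theorem~\ref{thm:ptas} guarantees $1+\varepsilon$ times the optimum, plus $\varepsilon n$. We show next that the additive term cannot be dropped.

\section{Avoiding stall time on two disks}

A schedule without stall time serves the requests at times $0,\dots,n-1$, so the only decisions concern the disks. We reduce satisfiability to the existence of such a schedule. Time is divided into rounds, and in each round each disk starts one fetch, either early or late. An early fetch occupies its frame sooner. But it can bring back a page that is needed earlier, and this page could be evicted sooner in a previous round. In this way the first disk will carry a truth assignment from round to round, and the second will remember whether the current clause is satisfied.

Consider a CNF formula with clauses $K_0,\dots,K_{\mu-1}$ and variables $X_1,\dots,X_{\nu-1}$, where $\mu\ge1$, $\nu\ge2$, and no clause contains a variable with both signs. Add a variable $X_0$ that occurs nowhere. Let
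\[
 R=\nu\mu(\nu+2),\qquad\Delta_1=\nu,\qquad\Delta_2=1 .
\]
Disk $d$ stores the pages $a^d_i$ and $b^d_i$ for $0\le i<R+\Delta_d$, and disk $1$ also stores a filler page. With $\Pi$ the total number of pages, let
\[
 k=\Pi-\nu-1,\qquad F=\Pi+30\nu,\qquad G=F+9 .
\]
A page without a frame is \emph{absent}, so at least $\nu+1$ pages must be absent at all times. Initially these are the pages $b^d_i$ with $i<\Delta_d$.

For $0\le j<R+\nu$, \emph{round} $j$ is the time interval $[jG,(j+1)G)$. It is associated with the variable $X=X_{j\bmod\nu}$ and the clause $K=K_{\lfloor j/\nu\rfloor\bmod\mu}$. It has eight \emph{marks} $A^d_j,B^d_j,e^d_j,l^d_j$ ($d=1,2$). These are the times $jG+1,\dots,jG+8$, in the order given by Table~\ref{tab:rounds}. The round contains the following requests, for $d=1,2$.
\begin{itemize}
\item If $j<R$, page $a^d_{j+\Delta_d}$ is requested at time $A^d_j-1$, and page $b^d_{j+\Delta_d}$ at time $B^d_j-1$.
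\item If $j<R$, a single \emph{sweep} starts at time $jG+8$. It requests all pages of both disks one after the other, except the pages $a^d_i,b^d_i$ with $j\le i\le j+\Delta_d$. It ends before time $jG+F$.
\item If $j<R+\Delta_d$, page $a^d_j$ is requested at time $e^d_j+F$, and page $b^d_j$ at time $l^d_j+F$.
\item At all remaining integer times the filler page is requested.
\end{itemize}
All parameters of this instance are polynomial in the size of the formula.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|l|c|c|c|c}
round & order of the marks & at $e^1$ & at $l^1$ & at $e^2$ & at $l^2$\\ \hline
$X=X_0$ & $A^1e^1B^1l^1e^2A^2l^2B^2$ & $2+x-x'$ & $2$ & $1+y$ & $2-y'$\\
$X\in K$ & $A^1e^1B^1A^2e^2B^2l^1l^2$ & $2+x-x'$ & $2+y$ & $2+x+y-y'$ & $2$\\
$\neg X\in K$ & $A^1A^2e^2B^2l^2e^1B^1l^1$ & $2+x-x'$ & $2$ & $3-x'+y-y'$ & $3-x'$\\
otherwise & $A^1e^1B^1l^1A^2e^2B^2l^2$ & $2+x-x'$ & $2$ & $2+y-y'$ & $2$
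\end{tabular}
\caption{The four kinds of rounds, and the values of $\alpha^1+\beta^1+\alpha^2+\beta^2$.}
\label{tab:rounds}
\end{table}

We describe a schedule by bits $v^d_i$, where $0$ means that disk $d$ fetches early in round $i$ and $1$ means that it fetches late. For a time $\tau$ in round $j<R$, define
\[
 \alpha^d=\begin{cases}1&\text{if }\tau<e^d_j,\\ v^d_j&\text{if }e^d_j\le\tau<l^d_j,\\ 0&\text{if }l^d_j\le\tau,\end{cases}
 \qquad
 \beta^d=\begin{cases}0&\text{if }\tau<A^d_j,\\ 1-v^d_{j+\Delta_d}&\text{if }A^d_j\le\tau<B^d_j,\\ 1&\text{if }B^d_j\le\tau.\end{cases}
\]
The bits \emph{respect} round $j$ if $\alpha^1+\beta^1+\alpha^2+\beta^2\ge2$ throughout the round. This sum starts at $2$ and can decrease only at the marks $e$ and $l$. Table~\ref{tab:rounds} lists its values there, with $x=v^1_j$, $x'=v^1_{j+\nu}$, $y=v^2_j$ and $y'=v^2_{j+1}$. So the round is respected if and only if $x'\le x$ and, for the four kinds in order,
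\begin{equation}\label{eq:logic}
 (y,y')=(1,0),\qquad y'\le y+x,\qquad y'\le y+1-x',\qquad y'\le y .
\end{equation}

The assignment is thus copied only up to an inequality. We compensate by repeating the formula many times, a device known from lower bounds for graphs of small pathwidth \cite{LMS}.

\begin{lemma}\label{lem:logic}
If the formula is satisfiable, then some bits respect all rounds $j<R$. If some bits respect all rounds $j\le R-2$, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Given a satisfying assignment, let $v^1_i$ be the value of $X_{i\bmod\nu}$. Let $v^2_0=1$, and let $v^2_{j+1}=1$ exactly when the clause of round $j$ is satisfied by one of $X_1,\dots,X_{j\bmod\nu}$. Then $x'=x$ and (\ref{eq:logic}) holds in every round.

Conversely, divide the first $\nu\mu(\nu+1)$ rounds into $\nu+1$ passes of $\nu\mu$ rounds. These rounds and the next one are respected. Since $x'\le x$, the bit of each variable drops at most once. So in some pass we always have $x'=x$, and this pass defines an assignment. Consider the $\nu$ rounds of the pass that belong to a given clause. The first of them has $y'=0$, and the round after the last of them has $y=1$. Hence one of them has $y=0$ and $y'=1$. By (\ref{eq:logic}), its variable satisfies the clause.
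\end{proof}

\begin{theorem}\label{thm:hard}
It is strongly NP-complete to decide whether an instance of \textsc{Parallel Prefetching} with two disks has a schedule without stall time.
\end{theorem}
\begin{proof}
A schedule needs at most $n$ fetches, so the problem is in NP. We show that our instance has a schedule without stall time if and only if the formula is satisfiable.

\paragraph{From bits to a schedule}
Take bits that respect all rounds $j<R$. Fix a disk and drop the index $d$. Its fetch number $i$ starts at time $e_i$ if $v_i=0$, and at time $l_i$ if $v_i=1$. These times are at least $G-7>F$ apart. For $i<\Delta$ the fetched page is $b_i$. For $i\ge\Delta$ and $v_i=0$ it is $a_i$, which we evict at time $A_{i-\Delta}$. For $i\ge\Delta$ and $v_i=1$ it is $b_i$, which we evict at time $B_{i-\Delta}$. The sweeps of rounds $i-\Delta,\dots,i$ omit both pages, so every page is usable whenever it is requested.

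At any time in round $j<R$, the disk has one absent page for each index strictly between $j$ and $j+\Delta$. It also has $\alpha$ absent pages of index $j$, and $\beta$ of index $j+\Delta$. Summing over both disks, at least $(\nu-1)+2$ pages are absent, as required. At time $RG$ we evict the $4R\ge\nu+1$ pages of index less than $R$, which are never requested again. This leaves enough room for the remaining fetches.

\paragraph{From a schedule to bits}
Take a schedule without stall time, a round $j<R$, and an integer $\tau\in[jG,jG+8]$. A page that is absent at time $\tau$ is not requested at any time in $[\tau,\tau+F]$. In particular it is not in the sweep of round $j$. So the absent pages of a disk are among the $a_i,b_i$ with $j\le i\le j+\Delta$. Moreover $a_{j+\Delta}$ can be absent only if $\tau\ge A_j$, and $b_{j+\Delta}$ only if $\tau\ge B_j$. Every absent page needs its own fetch, starting in $(\tau,e_i]$ for $a_i$ and in $(\tau,l_i]$ for $b_i$.

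First let $\tau=jG$. The needed fetches then start in $(jG,\,(j+\Delta-1)G+8]$. This interval is shorter than $\Delta F$, so there are at most $\Delta$ of them. Since $\Delta_1+\Delta_2$ pages must be absent, there are exactly $\Delta$ on each disk. They start at least $F$ apart. So for $0\le i<\Delta$, number $i$ among them starts after $jG+iF$ and no later than $(j+\Delta-1)G+8-(\Delta-1-i)F$. Both bounds are at distance less than $9\nu$ from $(j+i)G$.

Consequently, for every $0\le i\le R+\Delta-2$ the disk starts a fetch at a time $s_i$ with $|s_i-iG|<9\nu$. As $F>18\nu+9$, this fetch is unique, and no other fetch fits before $s_0$ or between $s_i$ and $s_{i+1}$. We also have $s_i\le l_i$. For $i\ge\Delta-1$ the reason is that $s_i$ is the last fetch needed at the beginning of round $i-\Delta+1$. For smaller $i$ the reason is that $b_0,\dots,b_i$ are initially absent. Define $v_i=0$ if $s_i\le e_i$, and $v_i=1$ otherwise.

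Now let $j\le R-2$, and let $\tau$ be any integer in $[jG,jG+8]$. The fetches needed by the absent pages are among $s_j,\dots,s_{j+\Delta}$. The first of these can be used only if $s_j>\tau$, which implies $\alpha=1$. The last is too late for pages of index less than $j+\Delta$. It can be used for $b_{j+\Delta}$ only if $\tau\ge B_j$, and for $a_{j+\Delta}$ only if $\tau\ge A_j$ and $v_{j+\Delta}=0$. In both cases $\beta=1$. So the disk has at most $\Delta-1+\alpha+\beta$ absent pages. Summing over both disks gives
\[
 \nu+1\le\nu-1+\alpha^1+\beta^1+\alpha^2+\beta^2 .
\]
This holds at all marks of round $j$, so the round is respected. By Lemma~\ref{lem:logic} the formula is satisfiable.
\end{proof}

\begin{corollary}
Fix $D\ge2$. Unless P${}={}$NP, no polynomial time algorithm with cache size $k$ approximates the minimum stall time within any factor, and the elapsed time has no fully polynomial approximation scheme.
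\end{corollary}
\begin{proof}
The other $D-2$ disks can stay unused. An approximation of the stall time would decide whether the optimum is $0$. So would a fully polynomial scheme for the elapsed time, run with $\varepsilon=1/(n+1)$.
\end{proof}

\section{Conclusion}

Unless P${}={}$NP, the exact algorithms of \cite{AGL,DH} have no counterpart for two disks, while the elapsed time can be approximated arbitrarily well for any number of disks. Our scheme is of theoretical interest, and we have not tried to reduce its dependence on $\varepsilon$. We do not know whether a running time $f(\varepsilon)I^{O(1)}$ is possible when $D$ is part of the input. Another question is how many additional frames a polynomial time algorithm needs in order to match the optimal stall time. By Theorem~\ref{thm:hard} and \cite{AB}, for $D\ge2$ the answer lies between $1$ and $2(D-1)$, unless P${}={}$NP.

\end{document}
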